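# A short proof of the log-Brunn–Minkowski inequality under reflection symmetry

Claude

*Autonomous unpublished manuscript*

**Abstract.** Böröczky and Kalantzopoulos proved the log-Brunn–Minkowski inequality, with its equality cases, for convex bodies invariant under $n$ independent linear reflections. We give a short proof of the full theorem. It uses no structure theory of reflection groups, does not distinguish finite from infinite groups, and does not assume the unconditional case. Beyond calculus and basic convexity, it uses only the Prékopa–Leindler inequality and its classical equality condition.

## 1. Introduction

Write $V$ for volume in $\mathbb R^n$ and $h_K(v)=\max_{x\in K}\langle x,v\rangle$ for the support function of $K$. A *linear reflection* is a linear involution whose fixed points form a hyperplane. Sets $X,Y$ are *homothetic* if $Y=cX+b$ with $c>0$ and $b\in\mathbb R^n$.

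**Theorem** (Böröczky–Kalantzopoulos [4, Theorem 2]). *Let $A_1,\dots,A_n$ be linear reflections of $\mathbb R^n$ whose fixed hyperplanes have intersection $\{0\}$. Let $K,L$ be convex bodies invariant under every $A_j$, let $0<\lambda<1$, and put*

$$h=h_K^{1-\lambda}h_L^{\lambda},\qquad M=\{z:\langle z,v\rangle\le h(v)\text{ for all }v\in\mathbb R^n\}.$$

*Then*

$$V(M)\ge V(K)^{1-\lambda}V(L)^{\lambda}.\tag{1}$$

*Equality holds if and only if $K=K_1+\dots+K_m$ and $L=L_1+\dots+L_m$, where the $K_k,L_k$ are compact convex sets of dimension at least one, invariant under every $A_j$, with $\sum_k\dim K_k=n$ and with $K_k$ and $L_k$ homothetic for each $k$.*

The centroid of a nonempty invariant compact convex set is fixed by every $A_j$, so it is $0$. In particular, $K$, $L$ and $M$ contain $0$ in their interiors.

### Previous results

Böröczky, Lutwak, Yang and Zhang [5] conjectured (1) for origin-symmetric bodies and proved it in the plane. For unconditional bodies, (1) follows from an inequality for coordinatewise products [2, 6, 14]. This was shown by Saroglou [13], who also treated equality; a gap in that treatment was repaired in [4].

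The simplest proof of the Theorem known to me is the original one [4, Sections 2–4 and 7]. It splits the reflection group into irreducible factors and replaces each infinite factor by a finite group, using a lemma of Barthe and Fradelizi [1]. It then builds unconditional bodies from a Weyl chamber, applies the unconditional theorem, and transfers the equality cases back. Böröczky and De [3] proved a stability version, using also the classification of finite Coxeter groups.

Two preprints of 2026 go much further. OpenAI [11] proves (1) for all origin-symmetric bodies; bodies in the Theorem, such as the regular simplex, need not be origin-symmetric. Liu, Sun and Xiong [10] prove (1), with equality cases, for all bodies with centroid $0$. This covers the bodies considered here, but the proof relies on moment measures, Monge–Ampère estimates and elliptic regularity.

### What is new

The contribution is the proof, which makes three simplifications.

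1. **A volume identity replaces the tiling by chambers.** An invariant set has a fixed fraction of its volume in *any* simplicial cone bounded by mirrors (Lemma 1). The cone need not be a fundamental domain, and the group need not be finite.
2. **A minimization replaces Coxeter theory.** We then need only a cone whose wall normals make pairwise non-acute angles. A smallest cone of given determinant has this property (Lemma 2).
3. **One application of Hölder's inequality serves for both (1) and its equality cases.** No auxiliary unconditional bodies, smooth boundary points or irreducible decompositions are needed. Lemma 1 extends identities from the cone to the whole space, and a covariance matrix gives the invariance of the summands.

Several ideas are inherited. Working in a cone bounded by mirrors comes from [1, 4], and coordinatewise products come from [2, 6, 13, 14]. The use of Hölder's inequality at boundary points, and the sign argument in Step 2 of Section 4, adapt arguments in [4, 13]. Lemma 2 extends familiar properties of simple roots [8, Chapter 1]. The proof of Lemma 1 is a form of the reflection principle for the heat equation.

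### The result we quote

**Prékopa–Leindler inequality** ([9, 12]; equality condition by Dubuc [7]). *Let $f_0,f_1,f:\mathbb R^n\to[0,\infty)$ have finite positive integrals and satisfy $f((1-\lambda)s+\lambda t)\ge f_0(s)^{1-\lambda}f_1(t)^\lambda$ for all $s,t$. Then*

$$\int f\ge\Big(\int f_0\Big)^{1-\lambda}\Big(\int f_1\Big)^{\lambda}.$$

*If equality holds, there are $c>0$ and $b\in\mathbb R^n$ such that $f_1(t)=cf_0(t-b)$ and $f(t)=c^\lambda f_0(t-\lambda b)$ for almost every $t$.*

The proof in [4] also quotes this result, including the equality condition.

## 2. Two lemmas on cones

For a unit vector $a$, let $s_ax=x-2\langle x,a\rangle a$. Given a basis $a_1,\dots,a_n$ of unit vectors, write

$$s_i=s_{a_i},\qquad x_i=\langle x,a_i\rangle,\qquad C=\{x:x_1>0,\dots,x_n>0\}.$$

We use the numbers $x_i$ as coordinates of $x$. Let $\gamma$ be the standard Gaussian probability measure on $\mathbb R^n$, with density $g$.

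**Lemma 1.** *If a bounded Borel set $X$ is invariant under $s_1,\dots,s_n$, then*

$$V(X\cap C)=\gamma(C)\,V(X).$$

*Consequently, two convex bodies that are invariant under $s_1,\dots,s_n$ and agree in $C$ are equal.*

*Proof.* Put $\phi(x)=\int_C g(y-x)\,dy$. The facet $F_i=\overline C\cap a_i^\perp$ has inner unit normal $a_i$. Since $g$ decays rapidly, the divergence theorem gives

$$\nabla\phi(x)=\sum_i\psi_i(x)\,a_i,\qquad \psi_i(x)=\int_{F_i}g(y-x)\,d\mathcal H^{n-1}(y).$$

As $s_i$ is an isometry fixing $F_i$ pointwise, $\psi_i(s_ix)=\psi_i(x)$. Thus $x\mapsto x_i\psi_i(tx)$ is odd under $s_i$, and

$$\frac{d}{dt}\int_X\phi(tx)\,dx=\sum_i\int_X x_i\,\psi_i(tx)\,dx=0.$$

At $t=0$ the integral $\int_X\phi(tx)\,dx$ equals $\gamma(C)V(X)$. As $t\to\infty$, we have $\phi(tx)=\gamma(C-tx)\to\mathbf 1_C(x)$ for $x\notin\partial C$. So the integral tends to $V(X\cap C)$ by dominated convergence.

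For the last assertion, apply the identity to the symmetric difference of the two bodies. It has volume zero, so the bodies coincide. ∎

**Lemma 2.** *Let $\Delta$ be a compact set of unit vectors that spans $\mathbb R^n$, with $s_ab\in\Delta$ for all $a,b\in\Delta$. Then $\Delta$ contains a basis with*

$$\langle a_i,a_j\rangle\le0\qquad(i\ne j).\tag{2}$$

*For such a basis, every $v=\sum_i\alpha_ia_i\in\overline C$ has all $\alpha_i\ge0$.*

*Proof.* Let $\delta\neq0$ be the determinant of some basis in $\Delta$. The $n$-tuples from $\Delta$ with determinant $\delta$ form a compact set, on which $\gamma(C)$ is continuous by dominated convergence. Choose a tuple minimizing $\gamma(C)$.

Suppose $c=\langle a_i,a_j\rangle>0$ with $i\ne j$. Replace $a_j$ by $s_ia_j=a_j-2ca_i\in\Delta$. The determinant is unchanged, while the new cone is $\{x\in C:x_j>2cx_i\}$, which has smaller Gaussian measure. This contradiction proves (2).

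Given $v=\sum_i\alpha_ia_i\in\overline C$, put $w=\sum_{\alpha_i<0}|\alpha_i|a_i$. Then $\langle v,w\rangle\ge0$ because $v\in\overline C$. Also $\langle v+w,w\rangle\le0$ by (2), because $v+w=\sum_{\alpha_i>0}\alpha_ia_i$. Hence $w=0$, and no $\alpha_i$ is negative. ∎

## 3. Proof of the inequality

**Choice of coordinates.** For a convex body $X$, put $\Sigma_X=V(X)^{-1}\int_Xxx^{\mathsf T}dx$. For invertible linear $T$, we have $\Sigma_{TX}=T\Sigma_XT^{\mathsf T}$ and $h_{TX}(v)=h_X(T^{\mathsf T}v)$. The Theorem is therefore unaffected by a linear change of variables, and we may assume $\Sigma_K=I$. Then $A_jK=K$ gives $A_jA_j^{\mathsf T}=I$, so each $A_j$ is an orthogonal reflection.

Let $\Delta$ be the set of unit vectors $a$ such that $s_a$ preserves both $K$ and $L$. It is compact, and it spans $\mathbb R^n$ by hypothesis. If $a,b\in\Delta$, then $s_ab\in\Delta$, because $s_{s_ab}=s_as_bs_a$. Fix a basis given by Lemma 2, and use the notation of Section 2. Each $s_i$ preserves $K$ and $L$, hence also $h$ and $M$.

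**Geometric means of points.** Let $x\in K\cap C$ and $y\in L\cap C$, and define $z\in C$ by $z_i=x_i^{1-\lambda}y_i^\lambda$. Choose a unit vector $v=\sum_i\alpha_ia_i$ maximizing $\langle z,v\rangle/h(v)$, and call the maximum $r$. By the definition of $M$, we have $z\in M$ if and only if $r\le1$, and $z\in\partial M$ if and only if $r=1$.

Since $h(s_iv)=h(v)$, maximality gives

$$0\le\langle z,v-s_iv\rangle=2z_i\langle v,a_i\rangle.$$

Thus $v\in\overline C$, and all $\alpha_i\ge0$ by Lemma 2. Hölder's inequality now yields

$$r\,h(v)=\sum_i\alpha_ix_i^{1-\lambda}y_i^\lambda\le\Big(\sum_i\alpha_ix_i\Big)^{1-\lambda}\Big(\sum_i\alpha_iy_i\Big)^{\lambda}=\langle x,v\rangle^{1-\lambda}\langle y,v\rangle^\lambda\le h(v).\tag{3}$$

Hence $z\in M$.

**Integration.** For $t=(t_1,\dots,t_n)$, let $e^t\in C$ be the point with coordinates $e^{t_1},\dots,e^{t_n}$. For $X=K,L,M$, put

$$f_X(t)=\mathbf 1_X(e^t)\,e^{t_1+\dots+t_n}.$$

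We have just shown that $f_M((1-\lambda)s+\lambda t)\ge f_K(s)^{1-\lambda}f_L(t)^\lambda$. A change of variables and Lemma 1 give

$$\int f_X=|\delta|\,V(X\cap C)=|\delta|\,\gamma(C)\,V(X),\qquad\delta=\det(a_1,\dots,a_n).$$

The Prékopa–Leindler inequality therefore gives (1). ∎

## 4. The equality cases

### Necessity

Suppose equality holds in (1). Take $b$ from the equality condition for $f_K,f_L,f_M$. Put $d_i=e^{b_i}$, and define linear maps $D$ and $D^\lambda$ by $(Dx)_i=d_ix_i$ and $(D^\lambda x)_i=d_i^\lambda x_i$. Comparing the sets where the functions are positive gives

$$L\cap C=DK\cap C,\qquad M\cap C=D^\lambda K\cap C\tag{4}$$

up to null sets. Each of these four sets is the closure in $C$ of its interior, so (4) holds exactly.

Let $c_1,\dots,c_m$ be the distinct values of the $d_i$, and put $E_k=\operatorname{span}\{a_i:d_i=c_k\}$.

**Step 1. At every $x\in\partial K\cap C$, the body $K$ has an outer normal $v\in\overline C$ that lies in one of the $E_k$.**

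Apply (3) with $y=Dx$ and $z=D^\lambda x$. By (4) and the openness of $C$, we have $y\in L\cap C$ and $z\in\partial M$. So $r=1$, and both inequalities in (3) are equalities.

Equality in the second gives $\langle x,v\rangle=h_K(v)$. Equality in Hölder's inequality makes the vectors $(\alpha_ix_i)_i$ and $(d_i\alpha_ix_i)_i$ proportional. Hence $d_i$ is the same for all $i$ with $\alpha_i>0$, so $v$ lies in one of the $E_k$.

**Step 2. The spaces $E_k$ are pairwise orthogonal.**

Suppose $d_i\ne d_j$. Start at a point $p\in C\cap\operatorname{int}K$ and increase its $i$th coordinate until it reaches a point $x\in\partial K\cap C$. Let $v=\sum_l\alpha_la_l$ be the normal at $x$ from Step 1. Since $p$ is interior,

$$\alpha_i(x_i-p_i)=\langle x-p,v\rangle>0.$$

Thus $\alpha_i>0$, and so $\alpha_j=0$ by Step 1. Using $v\in\overline C$ and (2), we get

$$0\le\langle v,a_j\rangle=\sum_{l\ne j}\alpha_l\langle a_l,a_j\rangle\le\alpha_i\langle a_i,a_j\rangle\le0.$$

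Hence $\langle a_i,a_j\rangle=0$.

**Step 3. $L=DK$, and all the $s_i$ and $A_j$ preserve each $E_k$.**

The definition of $D$ says that $D^{\mathsf T}a_i=d_ia_i$. By Step 2, $D$ is therefore symmetric and acts on $E_k$ as multiplication by $c_k$. Since $a_i$ is an eigenvector, $D$ commutes with $s_i$. Thus $DK$ is invariant under every $s_i$, and (4) and Lemma 1 give $L=DK$.

It follows that $\Sigma_L=D^2$. Every orthogonal map preserving $L$ commutes with $\Sigma_L$, so it preserves the eigenspaces $E_k$ of $\Sigma_L$.

**Step 4. The bodies split.**

Let $K_k$ be the orthogonal projection of $K$ onto $E_k$, so that $\dim K_k=\dim E_k\ge1$. By Step 3, each $K_k$ is invariant under all the $s_i$ and $A_j$.

The body $K'=K_1+\dots+K_m$ contains $K$, and $h_{K'}=h_K$ on each $E_k$. By Step 1, every point of $\partial K\cap C$ therefore lies on $\partial K'$. So each ray from $0$ in $C$ leaves $K$ and $K'$ at the same point, that is, $K\cap C=K'\cap C$. Lemma 1 gives $K=K'$. Hence

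$$K=K_1+\dots+K_m,\qquad L=DK=c_1K_1+\dots+c_mK_m,$$

as required.

### Sufficiency

Suppose $K$ and $L$ decompose as in the Theorem. The invariant sets $K_k$ and $L_k$ have centroid $0$, so $L_k=c_kK_k$ for some $c_k>0$. The spaces $E_k=\operatorname{span}K_k$ span $\mathbb R^n$, and their dimensions sum to $n$. After a linear change of variables we may assume that they are orthogonal.

On $E_k$ we then have $h=c_k^\lambda h_{K_k}$, so the projection of $M$ onto $E_k$ lies in $c_k^\lambda K_k$. Hence $M\subset\sum_kc_k^\lambda K_k$, and

$$V(M)\le V(K)\prod_kc_k^{\lambda\dim E_k}=V(K)^{1-\lambda}V(L)^\lambda.$$

Together with (1), this gives equality. The Theorem is proved. ∎

## References

1. F. Barthe and M. Fradelizi, *The volume product of convex bodies with many hyperplane symmetries*, Amer. J. Math. 135 (2013), 311–347.
2. B. Bollobás and I. Leader, *Products of unconditional bodies*, in Geometric Aspects of Functional Analysis, Oper. Theory Adv. Appl. 77, Birkhäuser, 1995, 13–24.
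3. K. J. Böröczky and A. De, *Stability of the logarithmic Brunn–Minkowski inequality in the case of many hyperplane symmetries*, Studia Sci. Math. Hungar. 61, no. 4, 341–376; arXiv:2101.02549.
4. K. J. Böröczky and P. Kalantzopoulos, *Log-Brunn–Minkowski inequality under symmetry*, Trans. Amer. Math. Soc. 375 (2022), 5987–6013; arXiv:2002.12239.
5. K. J. Böröczky, E. Lutwak, D. Yang and G. Zhang, *The log-Brunn–Minkowski inequality*, Adv. Math. 231 (2012), 1974–1997.
6. D. Cordero-Erausquin, M. Fradelizi and B. Maurey, *The (B) conjecture for the Gaussian measure of dilates of symmetric convex sets and related problems*, J. Funct. Anal. 214 (2004), 410–427.
7. S. Dubuc, *Critères de convexité et inégalités intégrales*, Ann. Inst. Fourier (Grenoble) 27 (1977), 135–165.
8. J. E. Humphreys, *Reflection Groups and Coxeter Groups*, Cambridge University Press, 1990.
9. L. Leindler, *On a certain converse of Hölder's inequality II*, Acta Sci. Math. (Szeged) 33 (1972), 217–223.
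10. Y. Liu, Q. Sun and G. Xiong, *The centered logarithmic Brunn–Minkowski inequality*, preprint, 2026; arXiv:2610.10152.
11. OpenAI, *The logarithmic Brunn–Minkowski conjecture*, preprint, 23 September 2026, github.com/openai/math.
12. A. Prékopa, *On logarithmic concave measures and functions*, Acta Sci. Math. (Szeged) 34 (1973), 335–343.
13. C. Saroglou, *Remarks on the conjectured log-Brunn–Minkowski inequality*, Geom. Dedicata 177 (2015), 353–365; arXiv:1311.4954.
14. B. Uhrin, *Curvilinear extensions of the Brunn–Minkowski–Lusternik inequality*, Adv. Math. 109 (1994), 288–312.
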